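\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title[Einstein--Maxwell metrics and volume minimization]{Conformally K\"ahler, Einstein--Maxwell metrics and the failure of volume minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal factor of a conformally K\"ahler, Einstein--Maxwell metric is a critical point of a finite dimensional functional, introduced by Futaki and Ono. We show that this functional may have no critical point. In every dimension $m\geq3$ we construct a polarized manifold with connected automorphism group $\C^*$ on which no positive Killing potential has vanishing Futaki invariant. All the corresponding modified Mabuchi functionals are therefore unbounded from below. In the opposite direction, we prove that the minimum is attained on any projective manifold with a circle action having a fixed point of weights $(1,\dots,1)$. We also prove that a K\"ahler class of non-positive total scalar curvature carries at most one solution, up to scale and automorphisms, when the Killing potential is allowed to vary.
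\end{abstract}

\maketitle

\section{Introduction}

Let $(X,J)$ be a compact connected K\"ahler manifold of complex dimension $m\geq2$, and let $\Omega$ be a K\"ahler class. A \emph{conformally K\"ahler, Einstein--Maxwell} (cKEM) metric in $\Omega$ is a metric $\tilde g=f^{-2}g$ such that
\begin{enumerate}
\item[(a)] $g$ is K\"ahler, with K\"ahler form $\omega\in\Omega$;
\item[(b)] $f>0$ is a Killing potential, that is, $J\grad_gf$ is a Killing field;
\item[(c)] $\Scal_{\tilde g}$ is constant.
\end{enumerate}
For $m=2$ these are LeBrun's strongly Hermitian solutions of the Einstein--Maxwell equations \cite{LeB}. The general notion is due to Apostolov--Maschler \cite{AM}.

The existence problem has two steps. One must first choose the potential $f$, and then solve a fourth order equation for $g$. The second step is governed by a modified Mabuchi functional $\mathcal M_f$. Lahdili \cite{L1} proved that in a Hodge class the solutions minimize $\mathcal M_f$, and he later proved their uniqueness for fixed $f$ \cite{L3}. Jubert--Pan \cite{JP} have shown that coercivity implies existence, with no log-concavity assumption on the weight. This paper concerns the first step.

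Fix a maximal compact torus $\T$ in the reduced automorphism group $\Aut_{\rm red}(X)$. By \cite{FO2,L2}, every cKEM metric can be moved by this group so that $g$ is $\T$-invariant and $J\grad_gf\in\mathrm{Lie}(\T)$. We therefore let $f$ range over the cone $\mathcal P$ of positive affine functions on the momentum polytope of $(X,\Omega,\T)$. For a $\T$-invariant $\omega\in\Omega$, put
\begin{equation}\label{EH}
N(f)=\int_X\Scal_{f^{-2}g}\,f^{-2m}\vol_g,\qquad
V(f)=\int_Xf^{-2m}\vol_g,\qquad
\cE(f)=\frac{N(f)}{V(f)^{(m-1)/m}}.
\end{equation}
These numbers do not depend on $\omega$. Neither does the Futaki invariant \cite{AM}
\[
\mathfrak F_f(h)=\int_X\Big(\Scal_{f^{-2}g}-\frac{N(f)}{V(f)}\Big)\,h\,f^{-2m-1}\vol_g ,
\]
defined for affine functions $h$. It vanishes if there is a cKEM metric with potential $f$. Futaki and Ono \cite{FO1} observed that
\begin{equation}\label{dE}
d\cE_f(h)=(2-2m)\,V(f)^{(1-m)/m}\,\mathfrak F_f(h).
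\end{equation}
The admissible potentials are thus the critical points of the scale invariant function $\cE$. This is their \emph{volume minimization principle}.

Similar principles select the vector field of a K\"ahler--Ricci soliton \cite{TZ}, and the Reeb field of a Sasaki metric that is Einstein \cite{MSY} or has constant scalar curvature \cite{BHL}. In those theories a critical point always exists, so some choice of vector field removes the Futaki obstruction. Futaki and Ono noted that their functional is in general neither convex nor proper, and that it often has several critical points. Our main result is that it can have none.

\begin{thm}\label{main}
For every $m\geq3$ there are a smooth rational projective variety $X$ of dimension $m$, with $\Aut^0(X)\cong\C^*$, and an ample line bundle $L$ on $X$, such that the function $\cE$ of the class $\Omega=2\pi c_1(L)$ has no critical point in $\mathcal P$.
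\end{thm}

Along the flow of $\grad_gh$, the functional $\mathcal M_f$ is affine, with slope a non-zero multiple of $\mathfrak F_f(h)$. We obtain the following.

\begin{cor}
On $(X,L)$, the modified Mabuchi functional $\mathcal M_f$ is unbounded from below for every positive Killing potential $f$. The class $2\pi c_1(L)$ contains no cKEM metric.
\end{cor}

The reason is that $\cE$ is the Yamabe functional restricted to a finite dimensional family. As $f$ degenerates at an isolated fixed point, the volume of $f^{-2}g$ concentrates there and $\cE$ has a finite limit. A constant playing the role of the mass in the Yamabe problem decides whether this limit is approached from above or from below. Our examples have very unequal weights at the fixed point, and negative mass. For equal weights we show that the mass is positive, which gives part (b) of the next result. Let $Y_{2m}$ denote the Yamabe constant of the round sphere $S^{2m}$.

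\begin{thm}\label{pos}
Let $\Omega$ be a K\"ahler class on a compact K\"ahler manifold $X$ of dimension $m\geq2$.
\begin{enumerate}
\item[\rm(a)] If $\inf\cE<Y_{2m}$, then $\cE$ attains its minimum.
\item[\rm(b)] The hypothesis of {\rm(a)} holds, for every $\Omega$, if $X$ is projective and some circle in $\T$ has a fixed point with weights $(1,\dots,1)$.
\item[\rm(c)] If $\inf\cE\leq0$, for instance if $c_1(X)\cdot\Omega^{m-1}\leq0$, then $\Omega$ contains at most one cKEM metric up to homothety and $\Aut_{\rm red}(X)$.
\end{enumerate}
\end{thm}

Part (a) is Aubin's argument for the Yamabe problem \cite{Au,LP}, applied to our family. Part (c) combines the uniqueness of non-positive Yamabe metrics with \cite{L3}. Uniqueness can fail in the positive case \cite{LeB}.

These results fall short of a general existence theory for cKEM metrics. They concern only the choice of potential, and they do not characterize the classes for which a critical point exists. We also do not know whether the classes in Theorem~\ref{main} can be chosen to contain extremal metrics.

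\subsection*{Outline of the paper}
Section 2 expresses $\cE$ through an invariant anticanonical divisor. In Section 3 we find a circle action on a projective bundle along whose potentials $\cE$ is strictly monotone. In Section 4 we remove all other automorphisms by blowing up over one point, and prove Theorem~\ref{main}. Section 5 proves Theorem~\ref{pos}.

\section{The Einstein--Hilbert functional of a circle action}

Write $n=m-1$ and $\omega^{[j]}=\omega^j/j!$, and let $\Delta$ be the non-negative Laplacian. Let $\xi=J\grad_g\mu$ generate a holomorphic isometric circle action of period $2\pi$. For a smooth function $G$ on $\mu(X)$, set
\[
\nu(G)=\int_XG(\mu)\vol_g,\qquad
\sigma(G)=\int_X\big(G(\mu)\Scal_g+G''(\mu)|d\mu|^2\big)\vol_g .
\]
Recall that
\[
\Scal_{f^{-2}g}=f^2\Scal_g-2(2m-1)f\Delta f-2m(2m-1)|df|^2.
\]
If $f$ is a positive affine function of $\mu$, integration by parts gives
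\[
N(f)=\sigma(f^{-2n}),\qquad V(f)=\nu(f^{-2n-2}).
\]
Hence, when $N(f)>0$ and $h$ is affine in $\mu$, we have $d(\log\cE)_f(h)=-2n\,\Phi_f(h)$, where
\begin{equation}\label{Phi}
\Phi_f(h)=\frac{\sigma(hf^{-2n-1})}{\sigma(f^{-2n})}-\frac{\nu(hf^{-2n-3})}{\nu(f^{-2n-2})}.
\end{equation}
This expression is unchanged if $\sigma$ and $\nu$ are multiplied by positive constants. When $\sigma$ is a positive measure, $\Phi_f(h)$ is the mean of $h/f$ for $f^{-2n}\sigma$ minus its mean for $f^{-2n-2}\nu$.

\begin{lem}\label{div}
Let $\Theta\neq0$ be a meromorphic $m$-form invariant under the complexified circle action, with divisor $-\sum a_jD_j$. Then
\[
\sigma(G)=4\pi\sum_ja_j\int_{D_j}G(\mu)\,\omega^{[n]}.
\]
\end{lem}

\begin{proof}
The function $u=\log|\Theta|_g^2$ lies in $W^{1,1}$. By the Poincar\'e--Lelong formula,
\[
\sqrt{-1}\,\partial\bar\partial u=\rho_g-2\pi\sum a_j[D_j],
\]
where $\rho_g$ is the Ricci form. Pairing with $2G(\mu)\omega^{[n]}$ gives
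\[
\int_XG(\mu)\Scal_g\vol_g-4\pi\sum a_j\int_{D_j}G(\mu)\omega^{[n]}
=-\int_XG'(\mu)\langle d\mu,du\rangle\vol_g .
\]
The flow of $\grad_g\mu$ preserves $e^u\vol_g$, so $\langle d\mu,du\rangle=\Delta\mu$ almost everywhere. The right-hand side therefore equals $-\int_XG''(\mu)|d\mu|^2\vol_g$.
\end{proof}

On a toric manifold we may take for $\Theta$ the invariant form of the open orbit. Then $\nu$ and $\sigma$ are, up to positive constants, the images under $\mu$ of Lebesgue measure on the Delzant polytope and of the lattice measure on its boundary, as in \cite{Do,AM}.

We shall also use, for $j\geq1$ and $\varepsilon>0$, the identity
\begin{equation}\label{cone}
\int_0^\infty\frac{(t-\varepsilon)\,t^{j-1}}{(t+\varepsilon)^{2j+1}}\,dt=0 .
\end{equation}
Indeed, the integrand is the derivative of $-j^{-1}t^j(t+\varepsilon)^{-2j}$.

\section{A monotone family on a projective bundle}

In this section and the next, $n=m-1\geq2$.

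\subsection{The polytope}
Fix integers $\Lambda\geq4$ and $w\geq1$, and $R\in(0,1]$ with $wR\in\mathbb Z$. Put $\kappa=\Lambda-R$ and $k=w\kappa\in\mathbb Z$. The Delzant polytope
\[
P=\Big\{(x,y)\in\R^n\times\R:\ x_i\geq0,\ \ 0\leq y\leq\tfrac1w,\ \ \sum x_i+ky\leq\Lambda\Big\}
\]
defines the manifold $X_0=\PP(\cO\oplus\cO(k))\to\PP^n$ and a toric K\"ahler form $\omega_0$, with $[\omega_0]/2\pi$ rational. We consider the circle action with momentum
\[
\mu=x_1+\dots+x_n+wy\in[0,\Lambda].
\]
Its fixed set consists of
\begin{itemize}
\item a point at level $0$, with weights $(1,\dots,1,w)$;
\item a point $o$ at level $1$, with weights $(1,\dots,1,-w)$;
\item two copies of $\PP^{n-1}$, at levels $1+R$ and $\Lambda$.
\end{itemize}

Use the variables $s=\sum x_i$, $r=wy$ and $t=s+r$. After multiplication by positive constants, $\nu$ and $\sigma$ have the following densities on $[0,\Lambda]$, which we extend by zero:
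\begin{align}
\nu(t)&=\int_0^{r(t)}(t-r)^{n-1}dr,\qquad
r(t)=\min\Big\{t,\,1,\,\frac{\Lambda-t}{\kappa-1}\Big\},\label{nu}\\
\sigma(t)&=t^{n-1}+(t-1)^{n-1}\mathbf 1_{[1,1+R]}(t)+\tfrac1w\,\sigma_1(t).\label{sigma}
\end{align}
The first two terms of \eqref{sigma} come from the facets $y=0$ and $y=1/w$. The other facets give
\[
\sigma_1(t)=n(n-1)\int_0^{r(t)}(t-r)^{n-2}dr+\frac{(t-r(t))^{n-1}}{\kappa-1}\,\mathbf 1_{[1+R,\Lambda]}(t).
\]
Thus $0\leq\sigma_1(t)\leq mt^{n-1}$, and $\sigma_1(t)=nt^{n-1}$ on $[0,1]$. On $(0,\Lambda)$ we obtain
\begin{gather}
t^{n-1}\leq\sigma(t)\leq(1+R+m/w)\,t^{n-1},\label{b1}\\
\nu(t)\leq t^n/n,\quad\text{with equality for }t\leq1,\label{b2}\\
\nu(t)=\frac{t^{n-1}(\Lambda-t)}{\kappa-1}\,\varrho(t),\qquad
\max\{0,1-n/t\}\leq\varrho(t)\leq1.\label{b3}
\end{gather}
For the lower bound in \eqref{b3}, note that it is trivial when $t\leq2$. When $t\geq2$ we have $r(t)=(\Lambda-t)/(\kappa-1)\leq1$, so $\varrho(t)\geq(1-1/t)^{n-1}\geq1-n/t$.

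\subsection{A comparison of means}
We use the following elementary fact. If a probability density $p$ is multiplied by a function $q\geq0$ and renormalized, then the mean of a function $\varphi$ changes by a positive multiple of
\[
\mathrm{Cov}_p(\varphi,q)=\tfrac12\iint\big(\varphi(\tau)-\varphi(\tau')\big)\big(q(\tau)-q(\tau')\big)\,p(\tau)p(\tau')\,d\tau\,d\tau'.
\]

\begin{lem}\label{means}
For $\theta,\tau\in[0,1]$ let $\ell_\theta(\tau)=\theta(1-\tau)+(1-\theta)\tau$. Let $p_\theta$ and $q_\theta$ be the probability densities on $[0,1]$ proportional to
\[
\tau^{n-1}\ell_\theta^{\,n-1}\qquad\text{and}\qquad\tau^{n-1}(1-\tau)\,\ell_\theta^{\,n}
\]
respectively. There is $\gamma=\gamma(n)>0$ such that $\int\tau p_\theta-\int\tau q_\theta\geq3\gamma$ for all $\theta\in[0,1]$.
\end{lem}

\begin{proof}
By continuity and compactness, it suffices to prove that $\mathrm{Cov}_{p_\theta}(\tau,(1-\tau)\ell_\theta)<0$ for each $\theta$. If $\theta\geq1/2$, this holds because $(1-\tau)\ell_\theta$ is strictly decreasing.

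If $\theta<1/2$, write
\[
(1-\tau)\ell_\theta=\theta(1-\tau)+(1-2\theta)\,\tau(1-\tau).
\]
The first term has non-positive covariance with $\tau$. For the second,
\[
\mathrm{Cov}_{p_\theta}\big(\tau,\tau(1-\tau)\big)
=\tfrac12\iint(\tau-\tau')^2(1-\tau-\tau')\,p_\theta(\tau)p_\theta(\tau')\,d\tau\,d\tau'.
\]
The reflection $(\tau,\tau')\mapsto(1-\tau',1-\tau)$ changes the sign of $(\tau-\tau')^2(1-\tau-\tau')$. Since $n\geq2$ and $\theta<1/2$, the density $p_\theta$ is strictly increasing. Hence
\[
p_\theta(\tau)p_\theta(\tau')>p_\theta(1-\tau')p_\theta(1-\tau)\qquad\text{when }\tau+\tau'>1,
\]
and the integral is negative.
\end{proof}

\subsection{Monotonicity}
The next result shows that $\Phi_f\neq0$ for every $f$, in a form that survives perturbation.

\begin{prop}\label{mono}
The parameters $R,\Lambda,w$ and a constant $c>0$ can be chosen with the following properties.
\begin{enumerate}
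\item[\rm(i)] If $f=t+\varepsilon$ with $0<\varepsilon\leq1/2$, and $h=t-\varepsilon$, then
\[
\sigma(hf^{-2n-1})\geq c,\qquad\nu(hf^{-2n-3})\leq-c .
\]
\item[\rm(ii)] Let $f$ be a positive affine function on $[0,\Lambda]$ that is not proportional to one in {\rm(i)}. Then there is an affine $h$, with $0\leq h\leq f$ on $[0,\Lambda]$, such that $\Phi_f(h)\geq c$.
\end{enumerate}
\end{prop}

\begin{proof}
Up to scale, the positive affine functions on $[0,\Lambda]$ are
\[
f_\theta(t)=(1-\theta)(\Lambda-t)+\theta t,\qquad0<\theta<1 .
\]
Put $a=f_\theta(0)=(1-\theta)\Lambda$.

\smallskip
\emph{Step 1: large $a$.} Take $h=\theta t$, and use $\tau=h/f_\theta\in[0,1]$ as the variable. Then
\[
1-\tau=\frac{(1-\theta)(\Lambda-t)}{f_\theta},\qquad
\ell_\theta(\tau)=\frac{\theta a}{f_\theta},\qquad
d\tau=\frac{\theta a}{f_\theta^2}\,dt,\qquad
t=\frac{a\tau}{\ell_\theta}\geq a\tau .
\]
The measures $t^{n-1}f_\theta^{-2n}dt$ and $t^{n-1}(\Lambda-t)f_\theta^{-2n-2}dt$ therefore become multiples of $p_\theta\,d\tau$ and $q_\theta\,d\tau$.

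By \eqref{b1}, there is $\eta=\eta(n)>0$ such that, if $R+m/w\leq\eta$, the mean of $\tau$ for $f_\theta^{-2n}\sigma$ is within $\gamma$ of $\int\tau p_\theta$. By \eqref{b3}, the measure $f_\theta^{-2n-2}\nu$ is a multiple of $\varrho\,q_\theta\,d\tau$, where
\[
0\leq1-\varrho\leq\min\{1,n/(a\tau)\}.
\]
The densities $q_\theta$ are uniformly bounded. Hence there is $M=M(n)\geq1$ such that, for $a\geq M$, the mean of $\tau$ for this measure is within $\gamma$ of $\int\tau q_\theta$. Lemma~\ref{means} gives
\[
\Phi_{f_\theta}(h)\geq\gamma\qquad\text{whenever }a\geq M\text{ and }R+m/w\leq\eta .
\]

From now on we require $\Lambda\geq4M$. If $a\leq M$, then $\theta\geq3/4$, and $f_\theta$ is proportional to $t+\varepsilon$ with $\varepsilon=a/(2\theta-1)\leq2M$.

\smallskip
\emph{Step 2: $f=t+\varepsilon$ with $1/2\leq\varepsilon\leq2M$.} Take $h=t$. Let $\Lambda\to\infty$ and $R+m/w\to0$. The densities converge pointwise on $(0,\infty)$ to
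\[
\sigma_\infty(t)=t^{n-1},\qquad\nu_\infty(t)=\tfrac1n\big(t^n-(t-1)_+^n\big).
\]
By \eqref{b1}, \eqref{b2} and dominated convergence, $\Phi_f(h)$ converges to the corresponding expression for $(\sigma_\infty,\nu_\infty)$. The convergence is uniform in $\varepsilon\in[1/2,2M]$.

By \eqref{cone}, the strictly increasing function $t/(t+\varepsilon)$ has mean $1/2$ for both $t^{n-1}f^{-2n}dt$ and $t^nf^{-2n-2}dt$. The ratio $\nu_\infty(t)/t^n$ is non-increasing and not constant. So the mean for $f^{-2n-2}\nu_\infty$ is less than $1/2$, and the limit of $\Phi_f(h)$ is a positive continuous function of $\varepsilon$.

After decreasing $\eta$, we find $\Lambda_0=\Lambda_0(n)\geq4M$ such that $\Phi_f(h)$ has a positive lower bound in this range whenever $R+m/w\leq\eta$ and $\Lambda\geq\Lambda_0$. Together with Step 1, this proves (ii) for all such parameters.

\smallskip
\emph{Step 3: $f=t+\varepsilon$ with $0<\varepsilon\leq1/2$.} Take $h=t-\varepsilon$. By \eqref{cone} and \eqref{b2},
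\[
\nu(hf^{-2n-3})=\int_1^\infty\Big(\nu(t)-\frac{t^n}n\Big)hf^{-2n-3}dt
\leq-\frac1n\int_\Lambda^\infty\frac{t^n(t-\frac12)}{(t+\frac12)^{2n+3}}\,dt<0 .
\]
The difference $\sigma(t)-(1+n/w)t^{n-1}$ vanishes on $[0,1]$. For $t>1$ it is at least
\[
(t-1)^{n-1}\mathbf 1_{[1,1+R]}-t^{n-1}\mathbf 1_{(\Lambda,\infty)}-\frac nw\,t^{n-1}.
\]
For $t\geq1$ we have $0<hf^{-2n-1}\leq t^{-2n}$, and on $[1,2]$ we have $hf^{-2n-1}\geq\frac12\,3^{-2n-1}$. Using \eqref{cone} again,
\begin{equation}\label{mass}
\sigma(hf^{-2n-1})\geq\frac{R^n}{2n\,3^{2n+1}}-\frac1{n\Lambda^n}-\frac1w .
\end{equation}

Now choose $R=1/j\leq\eta/2$ with $j$ an integer. Then choose an integer $\Lambda\geq\Lambda_0$ and a multiple $w$ of $j$, both so large that $m/w\leq\eta/2$ and the right-hand side of \eqref{mass} is positive. This gives (i) and (ii).
\end{proof}

\section{Removing the other automorphisms}

Proposition~\ref{mono} controls only one circle in the torus of $X_0$. We now make this circle maximal by a modification over the point $o$. Since $o$ lies at the interior level $\mu=1$, the two ends of the family of potentials are not disturbed.

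\subsection{The modification}

\begin{lem}\label{aut}
There are a smooth projective variety $X$ and a $\C^*$-equivariant birational morphism $\pi:X\to X_0$, which is an isomorphism over $X_0\setminus\{o\}$, such that $H^0(X,T_X)=\C\,\xi^{1,0}$.
\end{lem}

\begin{proof}
The toric chart at $o$ is $\C^m$, with coordinates $(z_1,\dots,z_n,v)$ of weights $(1,\dots,1,-w)$. Consider the polynomials
\begin{equation}\label{F}
F=z_i-bz_2\quad(i\neq2),\qquad F=z_1-bz_2^{w+1}v,\qquad b\in\C .
\end{equation}
Each has weight one. Replacing $z_i$, respectively $z_1$, by $F$ gives a coordinate system $(F,F_2,\dots,F_m)$ on $\C^m$ made of weight vectors.

For $l\geq1$, let $\upsilon_{F,l}$ be the monomial valuation with weights $(l,1,\dots,1)$ in these coordinates. It is a divisorial valuation centred at $o$. It is extracted by the normalized blow-up of the $\C^*$-invariant ideal $I_{F,l}=(F,F_2^l,\dots,F_m^l)$, regarded as an ideal sheaf cosupported at $o$. Define the linear space
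\[
\mathfrak g_{F,l}=\{\zeta\in H^0(X_0,T_{X_0}):\ \upsilon_{F,l}(\zeta F)\geq l\}.
\]

Suppose that $\zeta$ belongs to all these spaces. For fixed $F$, the restriction of $\zeta F$ to $\{F=0\}\cong\C^n$ vanishes to infinite order at the origin. So $\zeta$ is tangent to $\{F=0\}$. As $b$ is arbitrary in \eqref{F}, $\zeta$ annihilates the rational functions
\[
z_i/z_2\quad(i\neq2),\qquad z_1/(z_2^{w+1}v).
\]
These are $n$ independent first integrals of $\xi^{1,0}$. Hence $\zeta=\varphi\,\xi^{1,0}$ for a rational function $\varphi$, which is regular outside the fixed set of the circle. That set has codimension at least two, so $\varphi$ is constant.

Thus $\bigcap\mathfrak g_{F,l}=\C\,\xi^{1,0}$. By finite dimensionality, finitely many pairs $(F,l)$ already give this intersection. Blow up the product of the corresponding ideals $I_{F,l}$, and let $X$ be a functorial resolution of the result \cite{Ko}. The $\C^*$-action lifts to $X$, and each chosen valuation is the order of vanishing along a prime $\pi$-exceptional divisor.

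A prime divisor $E\subset X$ is exceptional if and only if $\int_E\pi^*\omega_0^n=0$. The connected group $\Aut^0(X)$ acts trivially on cohomology, so it preserves each of these finitely many divisors. Every holomorphic vector field on $X$ is therefore tangent to them, and does not decrease orders of vanishing along them. It descends to $X_0$ by Hartogs' theorem, and lies in all the chosen spaces $\mathfrak g_{F,l}$. It is thus a multiple of $\xi^{1,0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Take the parameters of Proposition~\ref{mono} and the variety $X$ of Lemma~\ref{aut}. Then $X$ is rational, $\Aut^0(X)\cong\C^*$, and $\T$ is our circle.

Since $X_0$ is smooth, there is an exceptional divisor $E$ such that $-E$ is $\pi$-ample. Let $B$ be an invariant neighbourhood of $o$ on which $|\mu-1|<1/8$. Choose an invariant Hermitian metric on $\cO(-E)$ whose curvature $\alpha$ satisfies $C\pi^*\omega_0+\alpha>0$ for some $C$. By cutting off away from $\pi^{-1}(o)$ and increasing $C$, we may take this metric to be the trivial one outside $\pi^{-1}(B)$.

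For small $\delta>0$, the form $\omega_\delta=\pi^*\omega_0+\delta\alpha$ is K\"ahler. Its momentum is $\mu_\delta=\pi^*\mu+\delta\beta$, where $\beta$ is a fixed smooth function vanishing outside $\pi^{-1}(B)$. For small $\delta$, the image of $\mu_\delta$ is still $[0,\Lambda]$, and $\mu_\delta$ maps $\pi^{-1}(B)$ into $I=[3/4,5/4]$. So $\mathcal P$ is the cone of positive affine functions on $[0,\Lambda]$.

Let $\nu_\delta,\sigma_\delta$ be the functionals of Section 2 for $(X,\omega_\delta)$, with the normalizing constants used in Section 3. Apply Lemma~\ref{div} to the pull-back of the toric form $\Theta$. It expresses $\sigma_\delta(G)$ as a fixed linear combination of integrals of $G(\mu_\delta)\omega_\delta^{[n]}$. These are taken over the strict transforms of the toric divisors and over exceptional divisors.

At $\delta=0$, the first group of integrals gives $\sigma(G)$ and the second vanishes. The integrands depend on $\delta$ only over $B$. The same is true of the integrand of $\nu_\delta(G)$. Consequently
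\begin{equation}\label{pert}
|\sigma_\delta(G)-\sigma(G)|+|\nu_\delta(G)-\nu(G)|\leq C'\delta\,\|G\|_{C^1(I)},
\end{equation}
with $C'$ independent of $G$ and $\delta$.

Normalize $f\in\mathcal P$ by $f(1)=1$. Positivity on $[0,\Lambda]$ gives $|f'|\leq1$, so $3/4\leq f\leq5/4$ on $I$. Thus $\sigma(f^{-2n})$ and $\nu(f^{-2n-2})$ have positive lower bounds independent of $f$. By \eqref{pert}, the same holds for $\sigma_\delta$ and $\nu_\delta$ when $\delta$ is small.

In case (i) of Proposition~\ref{mono}, the functions $hf^{-2n-1}$ and $hf^{-2n-3}$ are bounded in $C^1(I)$, uniformly in $\varepsilon$. For small $\delta$, the two numerators in \eqref{Phi} therefore keep their signs, and $\Phi_f(h)>0$ on $X$.

In case (ii), the inequality $0\leq h\leq f$ gives a uniform $C^1(I)$ bound for $h$. It also shows that both quotients in \eqref{Phi} lie in $[0,1]$ at $\delta=0$. By \eqref{pert}, $\Phi_f(h)$ changes by $O(\delta)$, uniformly in $f$. So it stays positive for small $\delta$.

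Hence, for all small $\delta>0$, the function $\cE$ of $(X,[\omega_\delta])$ has no critical point. For rational $\delta$, a multiple of $[\omega_\delta]$ equals $2\pi c_1(L)$ with $L$ ample. Rescaling the class does not affect the conclusion. \qed

\section{Existence and uniqueness of the Killing potential}

We now prove Theorem~\ref{pos}.

\subsection{Compactness below the round sphere}
Fix an invariant metric $g$, and let $f_j\in\mathcal P$ be a minimizing sequence with $\max f_j=1$. After passing to a subsequence, $f_j$ converges to a Killing potential $f_\infty\geq0$, which is positive almost everywhere. It suffices to show that $f_\infty$ has no zero.

Suppose it has one. It vanishes there to second order, so $V(f_j)\to\infty$ by Fatou's lemma. The functions $u_j=f_j^{-n}V(f_j)^{-n/(2m)}$ have norm one in $L^{2m/n}$ and tend to zero almost everywhere. Hence they tend to zero in $L^2$. Moreover,
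\[
\cE(f_j)=\int_X\Big(\frac{2(2m-1)}{m-1}|du_j|^2+\Scal_g\,u_j^2\Big)\vol_g .
\]
Aubin's Sobolev inequality \cite{Au,LP} states that, for each $Y<Y_{2m}$, there is a constant $C_Y$ such that
\[
Y\|u\|^2_{L^{2m/n}}\leq\frac{2(2m-1)}{m-1}\|du\|_{L^2}^2+C_Y\|u\|^2_{L^2}.
\]
It gives $\liminf\cE(f_j)\geq Y_{2m}$, a contradiction. This proves (a).

\subsection{Positivity of the mass for equal weights}
Let $\mu$ be the momentum of the circle in (b), normalized to vanish at the given fixed point. This point is the minimum of $\mu$. Write $\mu(X)=[0,\Lambda]$. By \cite{BB}, the open cell of this point is a Zariski open subset $\C^m\subset X$, on which $\C^*$ acts by scalars.

\begin{lem}\label{DH}
Let $\C^d\subset\C^m$ be a linear subspace, $d\geq1$. The image of $\omega^{[d]}|_{\C^d}$ under $\mu$ has density at most $(2\pi)^dt^{d-1}/(d-1)!$, with equality for small $t>0$.
\end{lem}

\begin{proof}
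Write $\omega=\sqrt{-1}\,\partial\bar\partial\phi$ on $\C^d$, with $\phi$ circle invariant. Then $\mu(z)=\frac d{ds}\big|_{s=0}\phi(e^{s/2}z)$. The density at $t>0$ is $2\pi$ times the volume of the reduced space $U_t$. This space is the open subset of $\PP^{d-1}$ formed by the lines that meet $\{\mu=t\}$.

Suppose that $U_t$ is non-empty. By Kiselman's minimum principle \cite{Ki}, the function
\[
\phi_t(z)=\inf_{s\in\R}\big(\phi(e^{s/2}z)-ts\big)
\]
is plurisubharmonic. It satisfies $\phi_t(\lambda z)=\phi_t(z)+t\log|\lambda|^2$, so it defines a closed positive current in $2\pi t\,c_1(\cO_{\PP^{d-1}}(1))$. On $U_t$ this current is the smooth reduced form. Its Monge--Amp\`ere mass there is at most its total non-pluripolar mass, which is at most $(2\pi t)^{d-1}$ \cite{GZ}. For small $t$ we have $U_t=\PP^{d-1}$, and equality holds.
\end{proof}

Choose general linear coordinates $z_i$ on $\C^m$, and put $\Theta=\bigwedge dz_i/z_i$. This invariant form has simple poles along the closures of the $m$ coordinate hyperplanes.

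Let $E$ be one of the finitely many prime divisors in $X\setminus\C^m$. A toric pair is log canonical, and its log canonical places are the toric valuations. Hence $\ord_E\Theta\geq-1$, with equality only if $\ord_E$ is monomial in the $z_i$. Since the coordinates are general, the numbers $\ord_Ez_i$ are all equal. So $\Theta$ can have a pole along $E$ only if $\ord_E$ is the valuation of the hyperplane at infinity.

In that case $E$ is fixed pointwise, and is therefore the level set $\{\mu=\Lambda\}$. Its volume is the limit of the reduced volumes as $t\to\Lambda$. By Lemma~\ref{DH} with $d=m$, it is at most $(2\pi\Lambda)^n/n!$.

Lemma~\ref{div}, together with Lemma~\ref{DH} for $d=n$, now gives for $G\geq0$
\[
\sigma(G)\leq2(2\pi)^m\Big(m\int_0^\Lambda G(t)\frac{t^{n-1}}{(n-1)!}\,dt+G(\Lambda)\frac{\Lambda^n}{n!}\Big).
\]
Take $G=(t+\varepsilon)^{-2n}$, and compare with the integral over $(0,\infty)$. As $\varepsilon\to0$,
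\[
N(\mu+\varepsilon)\leq N_0\,\varepsilon^{-n}-2(2\pi)^m\frac{m-1}{n!\,\Lambda^n}+o(1),
\qquad N_0=2m(2\pi)^m\frac{(n-1)!}{(2n-1)!}.
\]
By the equality case of Lemma~\ref{DH},
\[
V(\mu+\varepsilon)=V_0\,\varepsilon^{-m}+O(1),\qquad V_0=(2\pi)^m\frac{n!}{(2n+1)!}.
\]
Here $V_0$ is the volume of the round metric $(1+|z|^2/2)^{-2}|dz|^2$, and $N_0/V_0=4m(2m-1)$ is its scalar curvature. Thus $N_0V_0^{-n/m}=Y_{2m}$, and
\[
\cE(\mu+\varepsilon)\leq Y_{2m}\big(1-c\,\varepsilon^n+o(\varepsilon^n)\big)
\]
for some $c>0$. This proves (b).

\subsection{The non-positive case}
The number $N(1)$ is a positive multiple of $c_1(X)\cdot\Omega^{m-1}$, which explains the example in (c).

Assume that $\inf\cE\leq0$, and let $f^{-2}g$ be a cKEM metric in $\Omega$. As recalled in the introduction, we may assume that $g$ is $\T$-invariant and $f\in\mathcal P$. For every $f'\in\mathcal P$, the number $\cE(f')$ is the normalized total scalar curvature of $(f')^{-2}g$. So the Yamabe constant of $[g]$ is non-positive.

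In such a conformal class, a metric of constant scalar curvature is the unique minimizer of the Yamabe functional, up to scale \cite{LP}. It follows that $\cE(f')>\cE(f)$ for all $f'\in\mathcal P$ not proportional to $f$.

Since $\cE$ depends only on $\Omega$ and $\T$, any two such cKEM metrics have proportional potentials in $\mathcal P$. For a fixed potential, any two $\T$-invariant solutions differ by an element of $\Aut_{\rm red}(X)$ commuting with $\T$ \cite{L3}. This proves (c). \qed

\begin{thebibliography}{99}

\bibitem{AM} V. Apostolov and G. Maschler, \emph{Conformally K\"ahler, Einstein--Maxwell geometry}, J. Eur. Math. Soc. \textbf{21} (2019); arXiv:1512.06391.

\bibitem{Au} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976).

\bibitem{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

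\bibitem{BHL} C. P. Boyer, H. Huang and E. Legendre, \emph{An application of the Duistermaat--Heckman theorem and its extensions in Sasaki geometry}, Geom. Topol. \textbf{22} (2018).

\bibitem{Do} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002).

\bibitem{FO1} A. Futaki and H. Ono, \emph{Volume minimization and conformally K\"ahler, Einstein--Maxwell geometry}, J. Math. Soc. Japan \textbf{70} (2018); arXiv:1706.07953.

\bibitem{FO2} A. Futaki and H. Ono, \emph{Conformally Einstein--Maxwell K\"ahler metrics and structure of the automorphism group}, Math. Z. \textbf{292} (2019).

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{The weighted Monge--Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. \textbf{250} (2007).

\bibitem{JP} S. Jubert and C.-M. Pan, \emph{Extremal Sasaki manifolds and weighted K-stability}, arXiv:2610.10216.

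\bibitem{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978).

\bibitem{Ko} J. Koll\'ar, \emph{Lectures on Resolution of Singularities}, Ann. of Math. Studies 166, Princeton University Press, 2007.

\bibitem{L1} A. Lahdili, \emph{Conformally K\"ahler, Einstein--Maxwell metrics and boundedness of the modified Mabuchi functional}, Int. Math. Res. Not. (2020).

\bibitem{L2} A. Lahdili, \emph{Automorphisms and deformations of conformally K\"ahler, Einstein--Maxwell metrics}, J. Geom. Anal. \textbf{29} (2019).

\bibitem{L3} A. Lahdili, \emph{Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics}, Math. Res. Lett. \textbf{30} (2023).

\bibitem{LeB} C. LeBrun, \emph{The Einstein--Maxwell equations, K\"ahler metrics, and Hermitian geometry}, J. Geom. Phys. \textbf{91} (2015); arXiv:1411.3992.

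\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987).

\bibitem{MSY} D. Martelli, J. Sparks and S.-T. Yau, \emph{Sasaki--Einstein manifolds and volume minimisation}, Comm. Math. Phys. \textbf{280} (2008).

\bibitem{TZ} G. Tian and X. Zhu, \emph{A new holomorphic invariant and uniqueness of K\"ahler--Ricci solitons}, Comment. Math. Helv. \textbf{77} (2002).

\end{thebibliography}

\end{document}
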